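\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\paa}{\mathsf{par}}
\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\dzn}[1]{\mathcal D^\infty(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}

\title[Stieltjes moment sequences without hyponormality]
{Stieltjes Moment Sequences without Hyponormality:\\ An Elementary Construction}
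\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jab{\l}o\'nski, Jung and Stochel proved that a closed operator which generates Stieltjes moment sequences need not be hyponormal, even if it is an injective paranormal composition operator whose $C^\infty$-vectors form a core of each of its powers. We give a short proof that needs no result from the theory of the moment problem. The operator is built from the recurrence $a_k=a_{k-1}/(3^k-1)$, and hyponormality fails at a single basis vector. The construction works on the original directed trees, which have infinitely many branches, and equally on trees with only two.
\end{abstract}

\maketitle

\section{PRELIMINARIES}

\subsection{Introduction}
Let $S$ be an operator in a complex Hilbert space, and let $\dzn{S}$ be the intersection of the domains of its powers. One says that $S$ \emph{generates Stieltjes moment sequences} when $\dzn{S}$ is dense and, for each $f\in\dzn{S}$, the numbers $\|S^nf\|^2$, $n\Ge0$, are the moments of a positive measure on $[0,\infty)$. For bounded operators this is equivalent to subnormality, by a theorem of Lambert \cite{lam}. Jab{\l}o\'nski, Jung and Stochel showed that for closed unbounded operators it does not even imply hyponormality \cite[Example 4.2.1 and Theorem 4.3.3]{jjs}. Their examples are weighted shifts on the directed trees $\tcal_{\infty,\kappa}$, which have a trunk of length $\kappa$ and infinitely many branches. For $\kappa=\infty$ they can be realized as composition operators. The aim of this note is to prove that result, with all its additional assertions, by elementary means.

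The proof in \cite{jjs} rests on the parametrization of the N-extremal solutions of an indeterminate moment problem and on properties of the Friedrichs solution. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel later found examples over locally finite graphs containing a circuit. The first ones \cite{bjjs17} come from the Krein and Friedrichs measures of shifted Al-Salam--Carlitz polynomials. The most recent ones \cite{bjjs26} have a single branching vertex, of valency two, and start from the Krein and Friedrichs measures of an arbitrary S-indeterminate sequence. Thus all three papers depend on the theory of N-extremal measures.

We keep the trees of \cite{jjs} and the plan of \cite[Section 4.1]{jjs}, in which one measure governs the trunk and a second one is divided among the branches. The simplification comes from the choice of these measures. Ours have equal moments of every order $n\Ge1$, but \emph{a single atom of the second outweighs the whole of the first}. Equality of the moments makes the operator generate Stieltjes moment sequences. The heavy atom, given a branch of its own, violates the definition of hyponormality directly, so no criterion for hyponormality is needed. The remaining atoms may be distributed among the other branches at will. In particular two branches suffice, a case which is not covered by \cite{jjs} (see the discussion in \cite[Section 1.1]{bjjs17}).

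The two measures are the even and the odd parts of Euler's series for the product $\prod_{j\Ge1}(1-3^{-j}z)$. Using this series to produce different measures with equal moments is a known device; see Ostrovska and Turan \cite[proof of Theorem 2.3]{ot}, and Berg \cite{berg} for earlier work on indeterminate measures on geometric progressions. The identity we need is proved in Section \ref{pair}. Section \ref{shifts} contains the routine operator theory. The facts there are known (cf.\ \cite[Sections 3.2 and 4.1]{jjs} and \cite[Lemma 1.4]{bjjs26}), and they all follow from one formula when masses of vertices are used in place of weights. The main result is proved in Section \ref{main} and stated for composition operators in Section \ref{comp}. Section \ref{det}, on which nothing else depends, recovers the supplementary assertions of \cite[Example 4.2.1]{jjs} about consistency and determinacy.

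\subsection{Notation and terminology}
We write $\nbb=\{1,2,\ldots\}$, $\zbb_+=\nbb\cup\{0\}$ and $\rbb_+=[0,\infty)$. Measures on $\rbb$ are positive Borel measures, $\delta_x$ is the unit mass at $x$, and $\chi_u$ is the characteristic function of $\{u\}$. A sequence $\{\gamma_n\}_{n=0}^\infty$ of real numbers is a \emph{Stieltjes moment sequence} if $\gamma_n=\int x^n\D\mu$ for all $n\in\zbb_+$ and some measure $\mu$ on $\rbb_+$, called a \emph{representing measure}. It is \emph{S-indeterminate} if there is more than one such $\mu$. It is \emph{H-determinate} if only one measure on the whole of $\rbb$ has these moments.

The domain of an operator $S$ is denoted by $\dz{S}$. A subspace of $\dz{S}$ is a \emph{core} of $S$ if it is dense in $\dz{S}$ in the graph norm. The operator $S$ is \emph{paranormal} if $\|Sf\|^2\Le\|f\|\|S^2f\|$ for $f\in\dz{S^2}$. It is \emph{hyponormal} if it is densely defined and every $f\in\dz{S}$ satisfies $f\in\dz{S^*}$ and $\|S^*f\|\Le\|Sf\|$.

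\section{MOMENTS AND DIRECTED TREES}

\subsection{A pair of measures}\label{pair}
Put $a_0=1$ and $a_k=a_{k-1}/(3^k-1)$ for $k\in\nbb$. Define two measures on $[1,\infty)$ by
\begin{equation}\label{measures}
\sigma=\sum_{k\text{ even}}a_k\delta_{3^k},\qquad
\nu=\sum_{k\text{ odd}}a_k\delta_{3^k}.
\end{equation}
By the ratio test, their moments of all integer orders are finite. Since $a_k\Le2^{-k}$, we have $\sigma(\rbb)\Le4/3$ and $\nu(\rbb)\Le2/3$.

\begin{lem}\label{key}
The measures $\sigma$ and $\nu$ satisfy
\begin{gather}
\int x^n\D\sigma=\int x^n\D\nu,\quad n\in\nbb,\label{equal}\\
\nu(\rbb)<1=\sigma(\{1\}).\label{heavy}
\end{gather}
\end{lem}

\begin{proof}
Only \eqref{equal} remains to be shown. For $n\in\zbb_+$, the difference of the $n$th moments is $d_n=\sum_{k\Ge0}(-1)^ka_k3^{kn}$. As $(3^k-1)a_k=a_{k-1}$, we get
\[
d_{n+1}-d_n=\sum_{k\Ge1}(-1)^ka_{k-1}3^{kn}=-3^nd_n.
\]
So $d_{n+1}=(1-3^n)d_n$. This gives $d_1=0$, and then $d_n=0$ for all $n\in\nbb$.
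\end{proof}

\subsection{Weighted shifts defined by masses}\label{shifts}
Fix $\eta\in\{2,3,\ldots\}\cup\{\infty\}$ and $\kappa\in\zbb_+\cup\{\infty\}$, and put $J=\{i\in\nbb\colon i\Le\eta\}$. The directed tree $\tcal_{\eta,\kappa}$ of \cite{mem,jjs} has the vertex set
\[
V=\{-k\colon k\in\zbb_+,\ k\Le\kappa\}\sqcup(J\times\nbb)
\]
and the parent map
\[
\paa(-k)=-k-1\quad(0\Le k<\kappa),\qquad \paa(i,1)=0,\qquad \paa(i,j+1)=(i,j).
\]
If $\kappa<\infty$, then the vertex $-\kappa$ has no parent and is called the root. The \emph{weighted shift} $\slam$ with weights $\lambda_v$ acts in $\ell^2(V)$, on its maximal domain, by the formula $(\slam f)(v)=\lambda_vf(\paa(v))$, with the value $0$ at the root. The standard basis of $\ell^2(V)$ is denoted by $\{e_u\}_{u\in V}$.

Take a function $m\colon V\to(0,\infty)$ and regard it as a $\sigma$-finite measure on $V$. For $f\colon V\to\cbb$, let $\varLambda f=f\circ\paa$, again with the value $0$ at the root. Let $C_m$ be the restriction of $\varLambda$ to $\{f\in L^2(m)\colon\varLambda f\in L^2(m)\}$. The unitary map $f\mapsto\sqrt m\,f$ from $L^2(m)$ onto $\ell^2(V)$ transforms $C_m$ into the weighted shift with weights
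\begin{equation}\label{weights}
\lambda_v=\sqrt{m(v)/m(\paa(v))}.
\end{equation}
Denote the mass of the $n$th generation of descendants of a vertex $u$ by
\[
M_n(u)=\sum_{v\colon\paa^n(v)=u}m(v),\quad n\in\zbb_+.
\]
Grouping the vertices according to their $n$th ancestors, we obtain, for every function $f\colon V\to\cbb$, the following equality in $[0,\infty]$:
\begin{equation}\label{norm}
\|\varLambda^nf\|_{L^2(m)}^2=\sum_{u\in V}|f(u)|^2M_n(u),\quad n\in\zbb_+.
\end{equation}

\begin{lem}\label{routine}
Assume that $\{M_n(u)\}_{n=0}^\infty$ is a Stieltjes moment sequence for each $u\in V$. Then $C_m$ is closed, injective and paranormal, it generates Stieltjes moment sequences, and $\dzn{C_m}$ is a core of $C_m^n$ for each $n\in\zbb_+$.
\end{lem}

\begin{proof}
Convergence in $L^2(m)$ implies pointwise convergence, so $C_m$ is closed. Every vertex is a parent, so $C_m$ is injective. By \eqref{norm}, finitely supported functions belong to $\dzn{C_m}$, which is therefore dense. If $f\in\dz{C_m^n}$, then \eqref{norm} also shows that the truncations of $f$ to finite sets increasing to $V$ converge to $f$ in the graph norm of $C_m^n$. This proves the assertion about cores.

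Let $\tau_u$ be a representing measure of $\{M_n(u)\}_{n=0}^\infty$, and put $\tau_f=\sum_u|f(u)|^2\tau_u$. By \eqref{norm}, we have $\|C_m^nf\|^2=\int x^n\D\tau_f$ whenever $f\in\dz{C_m^n}$. Hence $C_m$ generates Stieltjes moment sequences. For $f\in\dz{C_m^2}$, the Cauchy--Schwarz inequality in $L^2(\tau_f)$ gives $\|C_mf\|^2\Le\|f\|\|C_m^2f\|$.
\end{proof}

\section{THE NON-HYPONORMAL EXAMPLES}

\subsection{The main construction}\label{main}
The trees considered in \cite[Example 4.2.1]{jjs} are those with $\eta=\infty$.

\begin{thm}\label{mainthm}
For all $\eta\in\{2,3,\ldots\}\cup\{\infty\}$ and $\kappa\in\zbb_+\cup\{\infty\}$, there is a weighted shift $\slam$ on $\tcal_{\eta,\kappa}$ with positive weights such that
\begin{enumerate}
\item[(i)] $\slam$ is closed, injective and paranormal,
\item[(ii)] $\slam$ generates Stieltjes moment sequences,
\item[(iii)] $\dzn{\slam}$ is a core of $\slam^n$ for each $n\in\zbb_+$,
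\item[(iv)] $\slam$ is not hyponormal.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\sigma=\sum_{i\in J}\sigma_i$, where $\sigma_i=a_{2i-2}\delta_{3^{2i-2}}$ for $i<\eta$ and, if $\eta$ is finite, $\sigma_\eta$ collects the remaining atoms. Each $\sigma_i$ is nonzero, and $\sigma_1=\delta_1$. Define $m\colon V\to(0,\infty)$ by
\begin{equation}\label{masses}
m(-k)=\int x^{-k}\D\nu,\qquad m(i,j)=\int x^j\D\sigma_i,
\end{equation}
and let $\slam$ have the weights \eqref{weights}. It is enough to prove (i)--(iv) for $C_m$.

For all $n\in\zbb_+$, we have
\begin{equation}\label{generations}
M_n(i,j)=\int x^n\,x^j\D\sigma_i,\qquad M_n(-k)=\int x^n\,x^{-k}\D\nu.
\end{equation}
Indeed, $M_n(i,j)=m(i,j+n)$, and $M_n(-k)=m(n-k)$ if $n\Le k$. If $n>k$, then
\[
M_n(-k)=\sum_{i\in J}m(i,n-k)=\int x^{n-k}\D\sigma\overset{\eqref{equal}}{=}\int x^{n-k}\D\nu.
\]
By \eqref{generations}, Lemma \ref{routine} applies and yields (i)--(iii).

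Now take $f=\chi_0$ and $g=\chi_{(1,1)}$, both of which lie in $\dz{C_m}$. Since $m(1,j)=1$ for all $j$, we have $\is{C_mf}{g}=m(1,1)=1$ and $\|C_mg\|^2=m(1,2)=1$. By \eqref{heavy}, $\|f\|^2=\nu(\rbb)<1$. If $C_m$ were hyponormal, we would get
\[
1=\is{C_mf}{g}=\is{f}{C_m^*g}\Le\|f\|\|C_mg\|<1.
\]
This contradiction proves (iv).
\end{proof}

\subsection{Composition operators}\label{comp}
When $\kappa=\infty$, the map $\paa$ is defined on all of $V$. The operator $C_m$ above is then itself the composition operator $f\mapsto f\circ\paa$ in $L^2(m)$. So we have also proved \cite[Theorem 4.3.3]{jjs}, and the choice $\eta=2$ adds the last sentence below.

\begin{cor}
There is an injective paranormal composition operator $C$ in the $L^2$-space of a $\sigma$-finite measure such that $C$ generates Stieltjes moment sequences, $\dzn{C}$ is a core of each power of $C$, and $C$ is not hyponormal. Its symbol can be taken to be the parent map of $\tcal_{2,\infty}$.
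\end{cor}

\begin{rem}
There are also examples in closed form. The following one uses the familiar trick of evaluating a trigonometric function along a geometric progression of its zeros. Put $t_n=3^n\pi/6$ and $b_k=(\pi/6)^{2k}/(2k)!$. The measures $\sum_{k\Ge0}b_k\delta_{9^k}$ and $2\sum_{k\text{ odd}}b_k\delta_{9^k}$ have the $n$th moments $\cosh t_n$ and $\cosh t_n-\cos t_n$, respectively. Taken as $\sigma$ and $\nu$, they satisfy \eqref{equal} because $\cos t_n=0$ for $n\in\nbb$, and \eqref{heavy} because $b_0=1$ and $b_k\Le3^{-k}$. The proof of Theorem \ref{mainthm} therefore applies to the masses
\[
m(-k)=\cosh t_{-k}-\cos t_{-k},\qquad m(1,j)=1,\qquad m(2,j)=\cosh t_j-1
\]
on $\tcal_{2,\infty}$.
\end{rem}

\subsection{Consistency and determinacy}\label{det}
It remains to obtain the further properties listed in \cite[Example 4.2.1]{jjs}. We return to the measures \eqref{measures}. The next lemma takes the place of the results on Friedrichs measures used in \cite{jjs}.

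\begin{lem}\label{hdet}
The moment sequence of $\nu$ is H-determinate.
\end{lem}

\begin{proof}
The atoms of $\nu$ are the points $x_j=3^{2j-1}$, $j\in\nbb$. The polynomials $P_N(x)=\prod_{j=1}^N(1-x/x_j)$ converge pointwise on $\rbb$ to a function $P$ which vanishes only at these points. We have $|P_N(3^k)|\Le3^{kN-N^2}$ for $k>2N$, and $a_k\Le K3^{-k(k+1)/2}$, where $K=\prod_{j\Ge1}(1-3^{-j})^{-1}<\infty$. Hence
\[
\int P_N^2\D\nu\Le K\sum_{k>2N}3^{-(k-2N)^2/2-k/2}
\Le K\sum_{k>2N}3^{-k/2}\longrightarrow0\quad\text{as }N\to\infty.
\]
Let $\tau$ be a measure on $\rbb$ with the same moments as $\nu$. Fatou's lemma gives $\int P^2\D\tau=0$, so $\tau$ is concentrated on $\{x_j\colon j\in\nbb\}$.

Fix $l\in\nbb$. For $N\Ge l$, the polynomial $R_N(x)=P_N(x)/(1-x/x_l)$ satisfies $|R_N(x_j)|\Le|P_N(x_j)|$ for all $j\ne l$. Indeed, both sides vanish if $j<l$, and $x_j/x_l\Ge9$ if $j>l$. Thus
\[
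R_N(x_l)^2\,\tau(\{x_l\})\Le\int R_N^2\D\tau=\int R_N^2\D\nu
\Le R_N(x_l)^2\,\nu(\{x_l\})+\int P_N^2\D\nu.
\]
Since $R_N(x_l)$ has a nonzero limit, it follows that $\tau(\{x_l\})\Le\nu(\{x_l\})$. So $\tau\Le\nu$. The total masses are equal, and therefore $\tau=\nu$.
\end{proof}

We recall two notions from \cite{bjjs12}, with the convention $1/0=\infty$. Given representing measures $\mu_v$ of the sequences $\{\|\slam^ne_v\|^2\}_{n=0}^\infty$, the \emph{consistency condition} at a vertex $u$ is the inequality
\begin{equation}\label{cc}
\sum_{v\colon\paa(v)=u}|\lambda_v|^2\int\frac1x\D\mu_v\Le1.
\end{equation}
A \emph{consistent system of measures} is a family $\{\mu_u\}_{u\in V}$ of probability measures on $\rbb_+$ such that, for some numbers $\varepsilon_u\Ge0$ and all Borel sets $\varDelta\subseteq\rbb_+$,
\begin{equation}\label{cs}
\mu_u(\varDelta)=\sum_{v\colon\paa(v)=u}|\lambda_v|^2\int_\varDelta\frac1x\D\mu_v
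+\varepsilon_u\delta_0(\varDelta),\quad u\in V.
\end{equation}

\begin{pro}
The weighted shift in Theorem \ref{mainthm} can be chosen so that, in addition,
\begin{enumerate}
\item[(i)] \eqref{cc} fails at $u=0$ for every choice of representing measures, and $\slam$ has no consistent system of measures,
\item[(ii)] $\{\|\slam^{n+1}e_0\|^2\}_{n=0}^\infty$ is S-indeterminate,
\item[(iii)] $\{\|\slam^ne_0\|^2\}_{n=0}^\infty$ is H-determinate or S-indeterminate, whichever is prescribed.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\tilde\nu$ be either $\nu$ or $(3\nu+\sigma)/4$. In both cases $\tilde\nu(\rbb)\Le5/6$, and \eqref{equal} and \eqref{heavy} hold with $\tilde\nu$ in place of $\nu$. So the proof of Theorem \ref{mainthm} is unchanged if we use $\tilde\nu$ in \eqref{masses}. For the resulting shift, $m(0)=\tilde\nu(\rbb)<1$ and, by \eqref{norm} and \eqref{generations},
\begin{equation}\label{ezero}
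m(0)\,\|\slam^ne_0\|^2=M_n(0)=\int x^n\D\tilde\nu,\quad n\in\zbb_+.
\end{equation}

(i) We have $\lambda_{(1,1)}^2=1/m(0)>1$ and $\lambda_{(1,j)}=1$ for $j\Ge2$. All moments of a representing measure $\mu_{(1,1)}$ therefore equal $1$. Hence $\int(x-1)^2\D\mu_{(1,1)}=0$, that is, $\mu_{(1,1)}=\delta_1$. The term $v=(1,1)$ alone then violates \eqref{cc} at $u=0$.

Suppose that $\{\mu_u\}_{u\in V}$ is a consistent system. At $u=(1,j)$, condition \eqref{cs} gives $\mu_{(1,j+1)}(\{0\})=0$ and $\mathrm{d}\mu_{(1,j+1)}=x\D\mu_{(1,j)}$. So again all moments of $\mu_{(1,1)}$ equal $1$, and $\mu_{(1,1)}=\delta_1$. Now \eqref{cs} at $u=0$ gives $\mu_0(\rbb_+)\Ge1/m(0)>1$, which is impossible.

(ii) By \eqref{ezero} and \eqref{equal}, the sequence is represented by the two distinct measures $m(0)^{-1}x\D\nu$ and $m(0)^{-1}x\D\sigma$.

(iii) If $\tilde\nu=\nu$, then the sequence is H-determinate by \eqref{ezero} and Lemma \ref{hdet}. If $\tilde\nu=(3\nu+\sigma)/4$, then $\tilde\nu$ has the same moments as the different measure $\nu+c\delta_0$, where $c=(\sigma(\rbb)-\nu(\rbb))/4>0$. In this case the sequence is S-indeterminate.
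\end{proof}

\end{document}
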